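\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Large anticyclotomic Iwasawa invariants of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the anticyclotomic $\lambda$-invariants of elliptic curves have heavy tails in the definite setting. For a semistable curve with Tamagawa product divisible by $p$, and under the usual hypotheses at $p$, the mean square of $\lambda$ is unbounded as the imaginary quadratic field varies. For a fixed field, the proportion of curves with $\lambda\geq M$ decays at most polynomially in $M$. When $p=5$, every even integer $2m\geq0$ is the $\lambda$-invariant of a positive proportion of all elliptic curves.
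\end{abstract}

\maketitle

\section{Introduction}

The heuristics of H.~Cohen and H.~W.~Lenstra \cite{CL84} for class groups, and those of C.~Delaunay \cite{Del01} for Tate--Shafarevich groups, predict that large $p$-ranks are very rare. J.~Ellenberg, S.~Jain and A.~Venkatesh \cite{EJV11} carried this point of view over to Iwasawa theory. In their random matrix model for quadratic fields, the probability that $\lambda=M$ is of order $p^{-M}$. In particular, every moment of $\lambda$ is finite.

The corresponding questions for elliptic curves were raised by D.~Kundu and A.~Ray \cite{KR21} for the cyclotomic $\Z_p$-extension of $\Q$. J.~Hatley, Kundu and Ray \cite{HKR} then considered the anticyclotomic $\Z_p$-extension $K_\infty$ of an imaginary quadratic field $K$. In the \emph{definite} setting, the Selmer group of $E_{/\Q}$ over $K_\infty$ is cotorsion with $\mu=0$ under mild hypotheses, and $\lambda$ is at least the rank of $E(K)$. A central problem of \cite{HKR} is to describe $\lambda$ on average. Two of the questions asked there are the following.
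\begin{enumerate}
\item With $E$ and $p$ fixed, how is $\lambda$ distributed as $K$ varies?
\item With $K$ and $p$ fixed, how is $\lambda$ distributed as $E$ varies by height?
\end{enumerate}
In the definite setting, the results of \cite{HKR} on these questions concern the vanishing of $\mu$ and $\lambda$, and reduce the vanishing of $\lambda$ to the unknown distribution of Tate--Shafarevich groups. In this paper, we study the non-zero values of $\lambda$. Our results are unconditional, and show that \emph{no law with exponentially decaying tails can hold in general, in either family}.

For the first question, let $E$ be semistable with Tamagawa product divisible by $p$, and subject to the usual hypotheses at $p$. We show in Theorem \ref{thm:K} that the ratio $\lambda/\sqrt{|D_K|}$ is unbounded, where $D_K$ is the discriminant of $K$. We also show that $\gg\sqrt{x}/M$ fields with $|D_K|\leq x$ have $\lambda\geq M$, uniformly for $M$ up to a constant multiple of $\sqrt{x}$. By contrast, a $2$-descent bounds the rank of $E(K)$ by $O(\log|D_K|)$. It follows that the mean square of $\lambda$ is unbounded (Corollary \ref{cor:K}). If $p$ does not divide the Tamagawa product, the same statements hold after a fixed cyclic base change of degree $p$.

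For the second question, Theorem \ref{thm:tail} shows that for every $p\geq5$ unramified in $K$, the curves with $\lambda\geq M$ have lower density at least a constant times a negative power of $M$. Hence all sufficiently high moments of $\lambda$ are infinite. When $p=5$, we can prescribe $\lambda$ exactly. By Theorem \ref{thm:five}, for every $K$ and every $m\geq0$, a positive proportion of elliptic curves have $\mu=0$ and $\lambda=2m$.

The source of these large invariants is a prime which is highly decomposed in $K_\infty$. That such primes contribute to $\lambda$ is a known principle, due to R.~Greenberg--V.~Vatsal \cite{GV00} and Y.~Hachimori--K.~Matsuno \cite{HM99} in the cyclotomic case, and to R.~Pollack--T.~Weston \cite{PW11} in the anticyclotomic case. Over the cyclotomic tower, Matsuno \cite{Mat07} constructed curves with large $\lambda$ for small $p$, and Kundu--Ray \cite{KR2} bounded from below the density of curves with large $\mu+\lambda$. The anticyclotomic tower moves with $K$, and our main observation is that a \emph{fixed} prime can have more than any constant times $\sqrt{|D_K|}$ primes above it. We obtain this from norm equations of the kind used by T.~Nagell \cite{Nag22} to construct ideal classes. For exact values of $\lambda$, we apply the method of M.~Bhargava--A.~Shankar \cite{BS13} to a modified Selmer group, and we borrow their device of reversing root numbers by a fixed twist.

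We stress that these results fall short of a full answer to either question. We do not obtain a limiting distribution, we do not decide whether the first moment of $\lambda$ is finite, and we do not treat the indefinite setting. The fields we construct need not have prime discriminant.

\emph{Organization:} Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:local} bounds $\lambda$ from below and from above by local terms. In Section \ref{sec:K} we vary the field, and in Section \ref{sec:E} we vary the curve.

\section{Background and Preliminaries}\label{sec:prelim}

\subsection{}
Throughout, $p\geq5$ is a prime and $E_{/\Q}$ is an elliptic curve with good ordinary reduction at $p$. Write $N$ for its conductor, $\Delta_E$ for its minimal discriminant, $c_\ell$ for its Tamagawa number at $\ell$, and $\bar\rho_{E,p}$ for the Galois representation on $E[p]$. Set $a_p=p+1-\#\widetilde E(\F_p)$, and let $E^t$ denote the quadratic twist by $t$. Since $p\geq5$, we have $p\mid c_\ell$ exactly when $E$ has split multiplicative reduction at $\ell$ and $p\mid\ord_\ell\Delta_E$.

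Let $K$ be an imaginary quadratic field, let $\Gamma=\Gal(K_\infty/K)$, and let $K_n$ be the layer of degree $p^n$ over $K$. By class field theory, $K_n$ is contained in the ring class field of conductor $p^{n+1}$. A prime of $K$ above $\ell\neq p$ is finitely decomposed in $K_\infty$ if $\ell$ splits in $K$, and splits completely otherwise \cite{Bri07}.

\begin{definition}
For a prime $\ell\neq p$ which splits in $K$, let $g_K(\ell)$ be the number of primes of $K_\infty$ above $\ell$.
\end{definition}

Thus $g_K(\ell)=2p^n$, where $n$ is the largest integer such that $\ell$ splits completely in $K_n$. The completion of $K_\infty$ at each of these primes is the unramified $\Z_p$-extension of $\Q_\ell$.

\subsection{}
For an algebraic extension $L/\Q$, the Selmer group is
\[
\Sel_{p^\infty}(E/L)=\ker\Big(H^1(L,E[p^\infty])\longrightarrow\prod_wH^1(L_w,E)\Big).
\]
Let $X(E/L)$ be its Pontryagin dual, and set $R(E/L)=\Sel_{p^\infty}(E/L)[p]$. If $E(L)[p]=0$, then $R(E/L)$ is the group of classes in $H^1(L,E[p])$ which lie in the Kummer image of $E(L_w)/p$ for every $w$.

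Suppose that $L$ is a $\Z_p$-extension of a number field. By Nakayama's lemma, $R(E/L)$ is finite if and only if $X(E/L)$ is finitely generated over $\Z_p$. Equivalently, the Selmer group is cotorsion over the Iwasawa algebra $\Lambda$ with $\mu$-invariant zero. We abbreviate this condition by $\mu_p(E/L)=0$. When it holds, $\lambda_p(E/L)$ is the $\Z_p$-rank of $X(E/L)$.

Hachimori and Matsuno \cite{HM00} proved that if $X(E/L)$ is $\Lambda$-torsion and $E(L)[p]=0$, then $X(E/L)$ has no non-zero finite $\Lambda$-submodule. Consequently,
\begin{equation}\label{eq:dim}
\lambda_p(E/L)=\dim_{\F_p}R(E/L)\qquad\text{if $R(E/L)$ is finite and $E(L)[p]=0$.}
\end{equation}

We shall need the following theorem of Vatsal \cite{Vat03}, M.~Bertolini--H.~Darmon \cite{BD05} and Pollack--Weston \cite{PW11}, with the hypotheses as corrected in \cite{KPW17}. See also \cite[\S4.1]{HKR}.

\begin{theorem}\label{thm:mu}
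Suppose that $E$ is semistable, that $\bar\rho_{E,p}$ is surjective, and that $a_p\not\equiv\pm1\pmod p$. Suppose that $D_K$ is prime to $pN$, that an odd number of the primes dividing $N$ are inert in $K$, and that $\bar\rho_{E,p}$ is ramified at each of these inert primes. Then $\mu_p(E/K_\infty)=0$.
\end{theorem}

\section{Local terms and the $\lambda$-invariant}\label{sec:local}

In this section, we prove the bounds for $\lambda$ which are used in the rest of the paper. They are variants of the formulas in \cite{GV00,HM99,PW11}. We give direct proofs, which do not involve congruent modular forms.

\subsection{}
We treat Tamagawa factors and ramified base change together.

\begin{definition}\label{def:pair}
Let $\ell\neq p$ be a prime. A pair $(\ell,F)$ is \emph{adapted} to $E$ in either of the following cases.
\begin{enumerate}
\item[(a)] $F=\Q$ and $p\mid c_\ell$.
\item[(b)] $\ell\nmid N$, $\ell\equiv1\pmod p$, $p\mid\#\widetilde E(\F_\ell)$, and $F$ is the subfield of $\Q(\mu_\ell)$ of degree $p$.
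\end{enumerate}
\end{definition}

Pairs of type (b) always exist, since any prime $\ell\nmid pN$ which splits completely in $\Q(E[p])$ gives one.

\begin{proposition}\label{prop:lower}
Let $S$ be a finite set of primes $\ell$ which split in $K$ and for which $(\ell,F)$ is adapted to $E$, for one fixed $F$. Assume that $E(K)[p]=0$ and $\mu_p(E/FK_\infty)=0$. Then
\[
\lambda_p(E/FK_\infty)\geq\sum_{\ell\in S}g_K(\ell).
\]
\end{proposition}

\begin{proof}
Set $L=FK_\infty$. Since $L/K$ is pro-$p$, we have $E(L)[p]=0$. Choose $n$ so large that the set $T$ of primes of $K_n$ above $S$ has $\sum_{\ell\in S}g_K(\ell)$ elements. Fix $w\in T$ above $\ell$ and write $k=K_{n,w}$. We claim that there is an extension $k'/k$ of degree $p$, inside the completion of $L$, such that the cokernel of the norm $E(k')\to E(k)$ has a quotient of order $p$.

In case (a), take $k'/k$ unramified. By Tate uniformization $E(k)=k^\times/q_E^{\Z}$, where $p\mid\ord(q_E)$. The valuation induces a surjection $E(k)\to\Z/p\Z$ which kills the norms. In case (b), take $k'=kF$, which is totally ramified over $k$. The reduction of the norm of a point is $p$ times the reduction of that point. Hence the cokernel surjects onto $\widetilde E(\F_w)/p$, where $\F_w$ is the residue field, and this group is non-zero. This proves the claim.

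By Tate's local duality, the kernel of $H^1(k,E)\to H^1(k',E)$ is dual to this cokernel. It therefore contains a subgroup of order $p$. Let $W_w\subset H^1(k,E[p])$ be the preimage of that subgroup, so that $W_w$ contains the Kummer image with index $p$. At all other places of $K_n$, let $W_w$ be the Kummer image. Let $H^1_W\subset H^1(K_n,E[p])$ be the resulting Selmer group, and $H^1_{W^\perp}$ the dual Selmer group. The Kummer conditions are self-dual, so the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} gives
\[
\dim H^1_W-\dim H^1_{W^\perp}=\#T.
\]
By construction, restriction maps $H^1_W$ into $R(E/L)$. It is injective because $E(L)[p]=0$. The result follows from \eqref{eq:dim}.
\end{proof}

\subsection{}
Next, we give a criterion for equality when $F=\Q$.

\begin{definition}
For a finite set $S$ of primes different from $p$, let $\Sel^S(E)\subset H^1(\Q,E[p])$ be the group of classes which are unramified at the primes in $S$, and lie in the Kummer image at all other places.
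\end{definition}

\begin{proposition}\label{prop:exact}
Assume that $E(K)[p]=0$ and $a_p\not\equiv\pm1\pmod p$. Let $S$ be the set of all primes $\ell$ which split in $K$ and satisfy $p\mid c_\ell$. If $\Sel^S(E)=\Sel^S(E^{D_K})=0$, then
\[
\mu_p(E/K_\infty)=0\qquad\text{and}\qquad\lambda_p(E/K_\infty)=\sum_{\ell\in S}g_K(\ell).
\]
\end{proposition}

\begin{proof}
Let $w$ be a prime of $K_\infty$ above $\ell\in S$. The unit group of the unramified $\Z_p$-extension of $\Q_\ell$ is $p$-divisible. Tate uniformization therefore shows that $E(K_{\infty,w})/p$ has order $p$. Hence the subgroup $R_0\subset R(E/K_\infty)$ of classes which vanish at all such $w$ has codimension at most $\sum_{\ell\in S}g_K(\ell)$. By \eqref{eq:dim} and Proposition \ref{prop:lower}, it suffices to prove that $R_0=0$. As $\Gamma$ is pro-$p$, it is enough to show that $R_0^\Gamma=0$.

By inflation-restriction, an element of $R_0^\Gamma$ comes from a class $\xi\in H^1(K,E[p])$. At a prime above $S$, this class dies in an unramified extension, so it is unramified. At any other finite prime $v$, its image in $H^1(K_v,E)$ lies in
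\[
\ker\big(H^1(K_v,E)\longrightarrow H^1(K_{\infty,w},E)\big).
\]
This kernel is zero if $v$ splits completely in $K_\infty$. If $v\nmid p$ is finitely decomposed, then $K_v=\Q_\ell$ with $\ell\notin S$, and the order of the kernel is the $p$-part of $c_\ell$, which is $1$. If $v\mid p$, its order is the square of the $p$-part of $\#\widetilde E(\F_v)$. For these two facts, see \cite[Lemmas 3.3 and 3.4]{Gre99} and the discussion between them. Now $\#\widetilde E(\F_v)$ divides $\#\widetilde E(\F_{p^2})=(p+1)^2-a_p^2$, which is prime to $p$.

Thus $\xi$ is unramified above $S$ and lies in the Kummer image elsewhere. Since $p$ is odd, the two eigenspaces of $\Gal(K/\Q)$ on the group of such classes are $\Sel^S(E)$ and $\Sel^S(E^{D_K})$. Therefore $\xi=0$.
\end{proof}

\section{Results for a fixed elliptic curve and varying field $K$}\label{sec:K}

In this section, we fix a semistable curve $E$ and a good ordinary prime $p\geq5$ such that $\bar\rho_{E,p}$ is surjective and $a_p\not\equiv\pm1\pmod p$. We also fix a pair $(\ell,F)$ adapted to $E$. If $p$ divides the Tamagawa product of $E$, one may take $F=\Q$.

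There is a prime $q\mid N$ at which $\bar\rho_{E,p}$ is ramified, i.e., such that $p\nmid\ord_q\Delta_E$. Otherwise, K.~Ribet's level lowering theorem \cite{Rib90} would produce a non-zero cusp form of weight $2$ and level $1$. Fix such a $q$, and note that $q\neq\ell$. Let $\cK$ be the set of imaginary quadratic fields in which $p$ is unramified, $q$ is inert, and every other prime dividing $\ell N$ splits. This set contains a positive proportion of all imaginary quadratic fields. Write $\cK(x)$ for the subset on which $|D_K|\leq x$. Implied constants in this section may depend on $E$, $p$ and $\ell$.

\begin{theorem}\label{thm:K}
For every $K\in\cK$ we have $\mu_p(E/FK_\infty)=0$. Setting $\lambda(K)=\lambda_p(E/FK_\infty)$, the following assertions hold.
\begin{enumerate}
\item There is a constant $c>0$ such that, whenever $1\leq M\leq c\sqrt x$,
\[
\#\{K\in\cK(x):\lambda(K)\geq M\}\gg\frac{\sqrt x}{M}.
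\]
\item The ratio $\lambda(K)/\sqrt{|D_K|}$ is unbounded on $\cK$.
\end{enumerate}
\end{theorem}

\subsection{}
We prepare for the proof with three lemmas.

\begin{lemma}\label{lem:mu}
If $K\in\cK$, then $\mu_p(E/FK_\infty)=0$ and $\lambda(K)\geq g_K(\ell)$.
\end{lemma}

\begin{proof}
Surjectivity of $\bar\rho_{E,p}$ gives $E(K)[p]=0$. By Proposition \ref{prop:lower}, only the first assertion needs proof. Theorem \ref{thm:mu} shows that $R(E/K_\infty)$ is finite, which settles the case $F=\Q$.

Otherwise, set $L=FK_\infty$ and $G=\Gal(L/K_\infty)$, a group of order $p$. Inflation-restriction gives an exact sequence
\[
0\longrightarrow R(E/K_\infty)\longrightarrow R(E/L)^G\longrightarrow\prod_wH^1\big(G_w,E(L_{w'})\big)[p].
\]
Here $w$ runs over the places of $K_\infty$, $w'$ is a place of $L$ above $w$, and $G_w$ is the decomposition group. If $w\nmid\ell$, the local extension is unramified. By Lang's theorem, the factor at $w$ then vanishes as soon as the group of components of the N\'eron model has order prime to $p$. This applies at the primes of good reduction not above $\ell$, and at the primes above $q$.

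The remaining $w$ divide $\ell N/q$. They lie over primes which split in $K$, so they are finite in number. For each of them, the factor is a subquotient of the finite group $H^1(K_{\infty,w},E[p])$. Hence $R(E/L)^G$ is finite. If $\sigma$ generates $G$, then $(\sigma-1)^p$ kills $R(E/L)$. It follows that $R(E/L)$ is finite.
\end{proof}

The next lemma produces fields in which $\ell$ is highly decomposed.

\begin{lemma}\label{lem:split}
Let $j,n,r$ be positive integers such that
\[
p\nmid j,\qquad\ell\nmid r,\qquad p^n\mid r,\qquad r<2\ell^j.
\]
Let $K=\Q\big(\sqrt{r^2-4\ell^{2j}}\big)$. Then $p$ is unramified in $K$, the prime $\ell$ splits in $K$, and $g_K(\ell)\geq2p^{n-1}$. For fixed $j$, at most six values of $r$ give the same field.
\end{lemma}

\begin{proof}
The integer $r^2-4\ell^{2j}$ is negative and prime to $p$. So $K$ is imaginary and unramified at $p$. Let $\alpha\in\mathcal O_K$ be a root of $Y^2-rY+\ell^{2j}$. This polynomial has the distinct roots $0$ and $r$ modulo $\ell$. Therefore $\ell$ splits, and exactly one prime $\mathfrak l$ above $\ell$ divides $\alpha$. Comparing norms, we find that $(\alpha)=\mathfrak l^{2j}$. Moreover,
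\[
\alpha^2=r\alpha-\ell^{2j}\equiv-\ell^{2j}\pmod{p^n\mathcal O_K}.
\]
Thus $\mathfrak l^{4j}$ is trivial in the ring class group of conductor $p^n$. The $p$-group $\Gal(K_{n-1}/K)$ is a quotient of this group, and $p\nmid4j$. Hence $\mathfrak l$ splits completely in $K_{n-1}$, and so does its conjugate.

Finally, $r$ is the trace of a generator of $\mathfrak l^{2j}$. There are at most six such generators, and replacing $\mathfrak l$ by its conjugate gives the same traces.
\end{proof}

\begin{lemma}\label{lem:cong}
There are a positive integer $Q$ prime to $p\ell$ and an integer $\xi_0$ with the following property. If $j,n,r$ are as in Lemma \ref{lem:split} and $r\equiv2\ell^j\xi_0\pmod Q$, then $\Q\big(\sqrt{r^2-4\ell^{2j}}\big)$ belongs to $\cK$.
\end{lemma}

\begin{proof}
The field in question is $\Q(\sqrt{\xi^2-1})$, where $\xi=r/(2\ell^j)$. Let $v\neq\ell$ be a prime dividing $N$. Set $\epsilon_v=1$ if $v\neq q$. Let $\epsilon_q\in\Z_q^\times$ be such that $\Q_q(\sqrt{\epsilon_q})$ is the unramified quadratic extension. For $\xi_v=1+2v^4\epsilon_v$, we have
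\[
\xi_v^2-1=4v^4\epsilon_v(1+v^4\epsilon_v)\in\epsilon_v\Q_v^{\times2}.
\]
This square class is open, so it contains $\xi^2-1$ whenever $\xi$ is close enough to $\xi_v$ in $\Q_v$. Let $Q$ be a product of sufficiently high powers of these primes $v$. Choose $\xi_0$ congruent to each $\xi_v$ modulo the $v$-part of $Q$. Then each $v$ has the required behaviour. The primes $\ell$ and $p$ are covered by Lemma \ref{lem:split}.
\end{proof}

\subsection{}
For assertion (2), we shall also force $r^2-4\ell^{2j}$ to have a large square factor, while keeping $r/p^n$ constant.

\begin{proof}[Proof of Theorem \ref{thm:K}]
The vanishing of $\mu$ is part of Lemma \ref{lem:mu}.

(1) For large $x$, there are two consecutive positive integers $j$ with $x/(4\ell^4)\leq\ell^{2j}\leq x/4$. Choose one which is prime to $p$. Let $n\geq1$ be least with $p^{n-1}\geq M$, so that $p^n\leq p^2M$. The conditions
\[
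r\equiv1\pmod\ell,\qquad r\equiv0\pmod{p^n},\qquad r\equiv2\ell^j\xi_0\pmod Q
\]
define one residue class modulo $\ell Qp^n$. If $c$ is small enough, then $\ell Qp^n\leq\ell^j$. The class then has at least $\ell^j/(\ell Qp^n)\gg\sqrt x/M$ members in the interval $(0,2\ell^j)$. By the three lemmas, each member gives a field $K\in\cK(x)$ with $\lambda(K)\geq2p^{n-1}\geq M$, and each field occurs at most six times.

(2) Fix a prime $t\nmid2p\ell N$. Set $b=(t-1)\varphi(Q)$ and $a=\ord_t(p^b-1)$. Then $p^b$ topologically generates $1+t^a\Z_t$. Fix a positive integer $u$ such that
\[
u\equiv1\pmod\ell,\qquad u\equiv2\ell\xi_0\pmod Q,\qquad u\equiv2\ell\pmod{t^a}.
\]
Now let $e\geq1$ be arbitrary. Since $2\ell/u\in1+t^a\Z_t$, there is a positive multiple $n_e$ of $b$ such that $up^{n_e}\equiv2\ell\pmod{t^{2e}}$. Set $h=p\,\varphi(Qt^{2e})$, and consider
\[
n=n_e+hn',\qquad j=1+hj',\qquad r=up^n\qquad(n',j'\geq1).
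\]
For all such choices we have $p\nmid j$ and $\ell\nmid r$, and
\[
r\equiv2\ell^j\xi_0\pmod Q,\qquad r\equiv2\ell^j\pmod{t^{2e}}.
\]
Because $\log p/\log\ell$ is irrational, the numbers $hn'\log p-hj'\log\ell$ are dense in $\mathbb R$. We may therefore choose $n'$ and $j'$ so that $\ell^j<r<2\ell^j$.

The resulting field $K$ lies in $\cK$ and satisfies $\lambda(K)\geq2p^{n-1}$. On the other hand, $4\ell^{2j}-r^2$ is less than $3r^2$, and is divisible by the odd square $t^{2e}$. Hence $|D_K|<3u^2p^{2n}t^{-2e}$, and
\[
\frac{\lambda(K)}{\sqrt{|D_K|}}>\frac{t^e}{up}.
\]
Since $u$ does not depend on $e$, this proves the assertion.
\end{proof}

\begin{corollary}\label{cor:K}
We have
\[
\limsup_{x\to\infty}\frac1{\#\cK(x)}\sum_{K\in\cK(x)}\lambda(K)^2=\infty.
\]
For $k>2$, the average of $\lambda(K)^k$ over $\cK(x)$ is $\gg_kx^{k/2-1}$ for all large $x$.
\end{corollary}

\begin{proof}
Note that $\#\cK(x)\leq x$. For the first statement, take $x=|D_K|$ for the fields of Theorem \ref{thm:K}(2). For the second, take $M=c\sqrt x$ in Theorem \ref{thm:K}(1).
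\end{proof}

\begin{example}
Let $p=11$, and let $E$ be the curve $y^2+xy=x^3+2^{11}$. Its $c_4$-invariant is $1$ and its discriminant is $-2^{11}(1+432\cdot2^{11})$. Thus $E$ is semistable, with good reduction at $11$. It has split multiplicative reduction at $2$, with Tamagawa number $11$. Counting points gives $a_{11}=2$. The representation $\bar\rho_{E,11}$ is surjective, as it is for every semistable curve by a theorem of B.~Mazur \cite[Theorem 4]{Maz78}. So Theorem \ref{thm:K} applies with $(\ell,F)=(2,\Q)$, and $\lambda_{11}(E/K_\infty)$ has unbounded mean square.
\end{example}

\begin{remark}
Suppose that the Frobenius element of $\mathfrak l$ behaved like a Haar random element of $\Gamma$ as $K$ varies. Then $g_K(\ell)\geq2p^n$ would have probability $p^{-n}$, and even the first moment of $\lambda(K)$ would be infinite. This is only a heuristic, and we cannot prove it.
\end{remark}

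\section{Results for a fixed field and varying elliptic curves}\label{sec:E}

We now fix $p\geq5$ and $K$, and write $D=D_K$. Each elliptic curve over $\Q$ has a unique equation $y^2=x^3+Ax+B$ with $A,B\in\Z$, such that no prime $v$ satisfies both $v^4\mid A$ and $v^6\mid B$. We order curves by the height $\max(4|A|^3,27B^2)$. Using the height of \cite{HKR} instead would change only the constants in our results.

\subsection{}
Consider a family of curves defined by a sign for the discriminant and, for each prime $v$, a non-empty open and closed condition on $(A,B)\in\Z_v^2$ which implies this minimality at $v$. Following \cite{BS15}, the family is \emph{large} if, for all but finitely many $v$, the condition allows every curve with $v^2\nmid\Delta_E$. The density of a large family is positive, and is given by the product of its local densities \cite[Theorem 3.17]{BS15}.

For each prime $v\mid6pD$, fix a small open and closed set of pairs $(A,B)\in\Z_v^2$ on which the curve has good reduction. We require that $a_3=0$ and $a_p=2$, which is possible by Deuring's theorem. We take these sets so small that $\Delta_E$ is constant modulo $D$. For a fundamental discriminant $t$, let $\chi_t$ be the associated Dirichlet character. Since $\chi_D(-1)=-1$, there is one sign of $\Delta_E$ for which $\chi_D(|\Delta_E|)=-1$.

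\begin{definition}
Let $S$ be a finite set of primes not dividing $6pD$. Let $\cF_S$ be the large family of curves which satisfy the above conditions at the primes dividing $6pD$, have this sign of discriminant, and are such that
\begin{enumerate}
\item the reduction at each $\ell\in S$ is split multiplicative, with $\ord_\ell\Delta_E=p$,
\item $\ord_v\Delta_E\leq1$ for every prime $v\notin S$.
\end{enumerate}
\end{definition}

A curve $E\in\cF_S$ is semistable, and $|\Delta_E|=N\prod_{\ell\in S}\ell^{p-1}$. Since $p-1$ is even,
\begin{equation}\label{eq:sign}
\chi_t(N)=\chi_t(|\Delta_E|)\quad\text{for $t$ prime to $N$},\qquad\text{and in particular}\quad\chi_D(N)=-1.
\end{equation}
Thus an odd number of the primes dividing $N$ are inert in $K$.

\begin{theorem}\label{thm:tail}
Assume that $p\nmid D$. For $M\geq1$, the set of elliptic curves with good ordinary reduction at $p$, with $\mu_p(E/K_\infty)=0$ and with $\lambda_p(E/K_\infty)\geq M$ has lower density
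\[
\gg_{K,p}M^{-1388p}.
\]
In particular, for $k>1388p$, the average of $\lambda_p(E/K_\infty)^k$ over the ordinary curves with $\mu_p(E/K_\infty)=0$ tends to infinity with the height.
\end{theorem}

\begin{proof}
Let $n\geq0$ be least with $p^n\geq M$. J.~Thorner and A.~Zaman \cite[Theorem 1.2]{TZ17} proved that a primitive positive definite binary quadratic form of discriminant $\delta$ represents a prime $\ell\nmid\delta$ with $\ell\ll|\delta|^{694}$. Apply this to the principal form of discriminant $Dp^{2n+2}$. We obtain a prime $\ell\ll_{K,p}M^{1388}$ which splits completely in the ring class field of conductor $p^{n+1}$. Hence $g_K(\ell)\geq2p^n$. Also $\ell\geq|D|p^2/4$, so that $\ell\nmid6pD$.

The local condition at $\ell$ defining $\cF_{\{\ell\}}$ has measure $(\ell-1)^2/(2\ell^{p+2})$. The product of the other local densities is bounded below independently of $\ell$. Therefore $\cF_{\{\ell\}}$ has density $\gg_{K,p}\ell^{-p}$.

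By a theorem of W.~Duke \cite{Duk97}, $\bar\rho_{E,p}$ is surjective outside a set of curves of density zero. For $E\in\cF_{\{\ell\}}$, it is ramified at every prime $v\neq\ell$ dividing $N$, since $\ord_v\Delta_E=1$. By \eqref{eq:sign} and Theorem \ref{thm:mu}, almost all $E\in\cF_{\{\ell\}}$ have $\mu_p(E/K_\infty)=0$. For these curves, Proposition \ref{prop:lower} gives $\lambda_p(E/K_\infty)\geq g_K(\ell)\geq M$.

Finally, the lower limit of the $k$-th moment is $\gg M^{k-1388p}$ for every $M$.
\end{proof}

\subsection{}
For the rest of the paper, $p=5$.

\begin{theorem}\label{thm:five}
Let $K$ be any imaginary quadratic field and let $m\geq0$. A set of elliptic curves $E_{/\Q}$ of positive lower density has good ordinary reduction at $5$ and satisfies
\[
\mu_5(E/K_\infty)=0\qquad\text{and}\qquad\lambda_5(E/K_\infty)=2m.
\]
\end{theorem}

By Proposition \ref{prop:exact}, we must make two modified Selmer groups vanish at once. We first determine their parity and bound their average size. In the next two statements, $S$ is a finite set of odd primes $\ell\equiv2\pmod5$. The curves considered have $E[5]$ irreducible, and have split multiplicative reduction with $\ord_\ell\Delta_E=5$ at each $\ell\in S$. Write $w(E)$ for the root number.

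\begin{lemma}\label{lem:parity}
We have $(-1)^{\dim\Sel^S(E)}=(-1)^{\#S}w(E)$.
\end{lemma}

\begin{proof}
For empty $S$, this follows from the $p$-parity theorem of T.~and V.~Dokchitser \cite{DD10}, the Cassels--Tate pairing, and the vanishing of $E(\Q)[5]$.

Let $\ell\in S$. Every unit of $\Q_\ell$ is a fifth power, and hence so is the Tate parameter. Thus $E[5]\cong\mu_5\oplus\Z/5\Z$ over $\Q_\ell$, and
\begin{equation}\label{eq:lines}
H^1(\Q_\ell,E[5])=H^1(\Q_\ell,\mu_5)\oplus H^1(\Q_\ell,\Z/5\Z).
\end{equation}
Both summands are lines. The first is the Kummer image, and the second is the unramified subgroup. They are isotropic for the local Tate pairing, which is symmetric and non-degenerate. So they are the only isotropic lines.

Impose self-dual local conditions away from $\ell$, and no condition at $\ell$. By Poitou--Tate duality, the image of the resulting Selmer group in \eqref{eq:lines} is its own orthogonal complement. It is therefore one of the two lines. Hence exchanging the two local conditions at $\ell$ changes the dimension of the Selmer group by exactly one. The lemma follows by induction on $\#S$.
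\end{proof}

\begin{proposition}\label{prop:average}
In a large family of such curves, the upper limit of the average size of $\Sel^S(E)$ is at most $6$.
\end{proposition}

\begin{proof}
For empty $S$, this is a theorem of Bhargava and Shankar \cite{BS13}. We recall the form of their argument and verify that it applies to our local conditions.

They use the space $V$ of quintuples of alternating $5\times5$ matrices, acted on by a group $G$ of Tamagawa number $5$ and class number one. Over a field $k$ of characteristic zero, the orbits with the invariants of $E$ correspond to the classes in $H^1(k,E[5])$ whose period-index obstruction vanishes. Each orbit has stabilizer $E(k)[5]$. The obstruction lies in the Brauer group, so over $\Q$ it vanishes if it does so everywhere locally.

Bhargava and Shankar count the integral orbits of non-identity classes against a product of local weights \cite[\S\S3--4]{BS13}. At a place $v$, the weight is supported on the orbits whose class lies in a given subgroup $W_v(E)\subset H^1(\Q_v,E[5])$. The resulting upper bound for the average number of non-zero global classes lying in every $W_v(E)$ is
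\begin{equation}\label{eq:mass}
5\prod_v\Big(\text{local average of }\frac{\#W_v(E)}{\#E(\Q_v)[5]}\Big).
\end{equation}
In \cite{BS13}, $W_v(E)$ is the Kummer image. At any given prime $\ell>5$, the argument uses only two properties of this subgroup.
\begin{enumerate}
\item[(i)] Every class in $W_\ell(E)$ is represented by an element of $V(\Z_\ell)$ with the invariants of $E$.
\item[(ii)] Membership in $W_\ell(E)$ is locally constant on the elements of $V(\Z_\ell)$ whose invariants satisfy the local condition of the family.
\end{enumerate}
For $\ell\in S$, we take $W_\ell(E)$ to be the unramified subgroup, and check these properties.

The obstruction is a quadratic form whose associated bilinear form is the Tate pairing; see \cite{CFOSS}. It therefore vanishes exactly on the two lines in \eqref{eq:lines}. In particular, an unramified class is represented by an element of $V(\Q_\ell)$. The corresponding genus one curve has a point over an unramified extension of $\Q_\ell$. T.~Fisher's strong minimisation theorem \cite[Theorem 2.1]{Fis13} states that such an element is equivalent to an integral one whose discriminant has the valuation of $\Delta_E$. Rescaling one of the five matrices by a unit gives (i).

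Being soluble, and representing the identity class, are both locally constant conditions on elements of non-zero discriminant. The non-zero unramified classes correspond exactly to the insoluble orbits. This gives (ii).

The unramified subgroup has order $\#E(\Q_\ell)[5]$, so each $\ell\in S$ contributes $1$ to \eqref{eq:mass}. As in \cite{BS13}, the other places contribute $5$ for $v=5$, $1/5$ for $v=\infty$, and $1$ otherwise. Thus \eqref{eq:mass} equals $5$. Adding the zero class gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
The field $K_1$ is dihedral of degree $10$ over $\Q$. Its maximal abelian subfield is $K$, which is not contained in $\Q(\mu_5)$. Hence $K_1$ and $\Q(\mu_5)$ are linearly disjoint. By the Chebotarev density theorem, there is a set $S$ of $m$ primes $\ell\nmid30D$ such that $\ell\equiv2\pmod5$ and the Frobenius at $\ell$ has order $5$ in $\Gal(K_1/\Q)$. These primes split in $K$ and have $g_K(\ell)=2$.

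Fix a prime $d\equiv1$ modulo $60|D|\prod_{\ell\in S}\ell$. Let $\cF\subset\cF_S$ be the large subfamily on which $\chi_d(\Delta_E)=-1$. Let $t\in\{1,D,d,dD\}$. After shrinking the local conditions at the primes dividing $6dD$, we may assume that twisting by $t$ maps $\cF$ bijectively onto a large family, and multiplies all heights by one constant. Each $t$ is a square in $\Q_\ell$ for $\ell\in S$. The Frobenius at $3$ acts on $E[5]$ with characteristic polynomial $Y^2+3$, which is irreducible over $\F_5$. So Lemma \ref{lem:parity} and Proposition \ref{prop:average} apply to all four twisted families. It follows that
\[
s(E):=\sum_{t\in\{1,D,d,dD\}}\#\Sel^S(E^t)
\]
has upper average at most $24$ on $\cF$.

For these $t$ we have $w(E^t)=\chi_t(-N)w(E)$. Since $\chi_D$ is odd and $\chi_d$ is even, \eqref{eq:sign} gives
\[
w(E)=w(E^D)=-w(E^d)=-w(E^{dD}).
\]
Consider the two pairs $(E,E^D)$ and $(E^d,E^{dD})$. By Lemma \ref{lem:parity}, the groups $\Sel^S$ have odd dimension for both members of one pair, and even dimension for both members of the other. The odd pair contributes at least $5+5$ to $s(E)$. The even pair contributes $2$ if both of its groups vanish, and at least $1+25$ otherwise.

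Let $\beta$ be the lower density, relative to $\cF$, of the curves for which both groups of the even pair vanish. Then
\[
12\beta+36(1-\beta)\leq24,
\]
so that $\beta\geq1/2$. For each such $E$, there is $E'\in\{E,E^d\}$ with
\[
\Sel^S(E')=\Sel^S\big((E')^D\big)=0.
\]
The curve $E'$ has good reduction at $5$ with $a_5=2$, and $E'(K)[5]=0$. Its Tamagawa numbers are $5$ at the primes in $S$, at most $4$ at $d$, and $1$ elsewhere. Proposition \ref{prop:exact} now gives $\mu_5(E'/K_\infty)=0$ and
\[
\lambda_5(E'/K_\infty)=\sum_{\ell\in S}g_K(\ell)=2m.
\]
The map $E\mapsto E'$ is injective and multiplies the height by at most $d^6$. Since $\cF$ has positive density, the curves $E'$ form a set of positive lower density.
\end{proof}

\end{document}
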